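\documentclass[12pt]{article}
\usepackage{a4wide,amssymb,amsfonts,amsmath}

\newtheorem{proposition}{Proposition}[section]
\newtheorem{theorem}[proposition]{Theorem}
\newtheorem{lemma}[proposition]{Lemma}
\newtheorem{corollary}[proposition]{Corollary}

\def\mA{\mathbb{A}}
\def\mK{\mathbb{K}}
\def\Z{\mathbb{Z}}
\def\N{\mathbb{N}}
\def\CA{{\cal A}}
\def\CH{{\cal H}}
\def\CP{{\cal P}}
\def\ga{\mathfrak{a}}
\def\bk{{\bf k}}
\def\t{\otimes}
\def\ra{\rightarrow}
\def\der{\partial}
\def\D{\Delta}
\def\G{\Gamma}
\def\La{\Lambda}
\def\ve{\varepsilon}
\def\rK{{\rm K}}
\def\GL{{\rm GL}}
\def\End{{\rm End}}
\def\Aut{{\rm Aut}}
\def\Det{{\rm Det}}
\def\ind{{\rm ind}}
\def\lk{{\rm lk}}
\def\sr{{\rm sr}}
\def\ov{\overline}

\begin{document}

\title{The K-theory, the projective modules and the groups of units of the Jacobian algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

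\begin{abstract}
The Jacobian algebra $\mA_n$ is generated by the Weyl algebra and the inverses of the operators $\der_ix_i$ on $K[x_1,\ldots,x_n]$, where $K$ is a field of characteristic zero. Its ideals correspond to simplicial complexes on $n$ vertices. The K-theory spectrum of every ideal is computed in terms of the links of its complex. For every ideal $I\neq\mA_n$, the group $(1+I)^*$ of invertible operators already has the homology of the stable general linear group: its plus construction is the K-theory space of $I$. This determines the integral homology of the group of units $\mA_n^*$, in all degrees and for all $n$, from the K-theory of $K$. The commutant of $\mA_n^*$ is perfect, is generated by transvections, and is the kernel of an explicit determinant. Generators follow for $\mA_n^*$ and for $\Aut(\mA_n)$. Finitely generated projective $\mA_n$-modules are classified by a simplicial complex, the fibres at its facets, and an index. The statements about units and modules rest on one lifting theorem: the index is the only obstruction to lifting an isomorphism.

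$${\bf Contents}$$
\begin{enumerate}
\item Introduction.
\item The ideals of $\mA_n$ and simplicial complexes.
\item The K-theory of the ideals of $\mA_n$.
\item The index and the projective $\mA_n$-modules.
\item The groups $(1+I)^*$ and $\mA_n^*$.
\end{enumerate}
\end{abstract}

\section{Introduction}

In what follows, $K$ is a field of characteristic zero, modules are left modules, $\N=\{0,1,\ldots\}$ and $[n]=\{1,\ldots,n\}$. The Weyl algebra $A_n=K\langle x_1,\ldots,x_n,\der_1,\ldots,\der_n\rangle$ acts on $P_n=K[x_1,\ldots,x_n]$, and the operators $H_i=\der_ix_i$ act bijectively. Adjoining their inverses to $A_n$ inside $\End_K(P_n)$ gives Bavula's {\em Jacobian algebra} $\mA_n$ \cite{B1}. It contains every polynomial integro-differential operator. It has a unique maximal ideal $\ga_n$, and $\CA_n=\mA_n/\ga_n$ is an Ore localization of $A_n$.

{\bf What is known}. One of the aims of \cite{B1} is to understand the group $\mA_n^*$ of invertible operators. For $n=1$, that paper finds the group, its commutant and its abelianization. For general $n$, it gives the decomposition
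$$\mA_n^*=K^*\times(\CH_n\ltimes(1+\ga_n)^*),$$
where $\CH_n\simeq(\Z^n)^{(\Z)}$ is an explicit group of diagonal operators. The structure of $(1+\ga_n)^*$ is left open there, and the ordinary Dieudonn\'e determinant does not apply to this group. The automorphism group of $\mA_n$ is described in \cite{B2} in terms of $\mA_n^*$, with generators for $n=1$. The question of \cite{B1} about the global dimension is answered in \cite{B5}.

The closest earlier results concern the smaller algebra $\mathbb{S}_n$ of one-sided inverses of $P_n$. Bavula found generators of $\mathbb{S}_n^*$ \cite{B3}, and computed $\rK_1(\mathbb{S}_n)$ and the relative $\rK_1$ of the idempotent prime ideals \cite{B4}. The filtration by ideals used below, and the units $\theta_{ij}$, come from those papers. Sheu \cite{Sh} used standard projections and stable rank to study projective modules over related Toeplitz $C^*$-algebras. Here we treat all ideals of $\mA_n$ and all degrees of K-theory and of homology.

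{\bf The K-theory of the ideals}. By \cite{B1}, the ideals of $\mA_n$ are indexed by simplicial complexes $\D$ on $[n]$; write $I_\D$ for the ideal of $\D$. Let $\mK$ denote the K-theory spectrum and put $\bk=\mK(K)$. For a face $S\in\D$, let $X_S(\D)$ be the unreduced suspension of the link of $S$. If $S$ is a facet, this is the $0$-sphere.

\begin{itemize}
\item (Theorem \ref{hochster}) {\em For every complex $\D$,}
$$\mK(I_\D)\simeq\bigoplus_{T\subseteq S\in\D}\Sigma^{|T|}\,\bk\wedge X_S(\D).$$
\item (Corollary \ref{low}) $\rK_i(\mA_n)\simeq\bigoplus_{j}\rK_{i-j}(K)^{\binom nj}$, {\em and} $\rK_i(\mA_n/I)\simeq\rK_i(\mA_n)\oplus\rK_{i-1}(I)$ {\em for} $I\neq\mA_n$.
\end{itemize}
The splitting argument is that of Bahri, Bendersky, Cohen and Gitler for polyhedral products \cite{BBCG}, applied to $\bk$-modules.

{\bf The groups of units}. K-theory is defined by matrices of unbounded size. The main theorem says that, for ideals of $\mA_n$, matrices of size one suffice.

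\begin{itemize}
\item (Theorem \ref{main}) {\em For every ideal $I\neq\mA_n$, $B((1+I)^*)^+\simeq\Omega_0^\infty\mK(I)$. In particular, the group $(1+I)^*$ and the space $\Omega^\infty_0\mK(I)$ have the same integral homology.}
\item (Theorem \ref{units}) {\em Put $d_j=(2^{j+1}-1)\binom n{j+1}$. Then}
$$B(\mA_n^*)^+\simeq B(K^*\times\CH_n)\times\prod_{j=0}^{n-1}(\Omega_0^\infty\Sigma^j\bk)^{d_j}.$$
{\em The commutant of $\mA_n^*$ is perfect and is generated by transvections, and}
$$\mA_n^*/[\mA_n^*,\mA_n^*]\simeq(K^*)^{n+1}\times\CH_n\times\Z^{3\binom n2}.$$
\item (Theorem \ref{det}) {\em The commutant is the kernel of an $n$-component determinant on $(1+\ga_n)^*$, whose image is given explicitly. This yields generators of $\mA_n^*$ and $\Aut(\mA_n)$.}
\item (Corollary \ref{schur}) {\em Every finitely generated abelian group is a direct summand of the Schur multiplier of the commutant of $(1+I)^*$, for some $n$ and $I$.}
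\end{itemize}

{\bf Lifting and projective modules}. For each $J\subseteq[n]$ there is a standard projective module $Q_J$, with $Q_\emptyset=P_n$ and $Q_{[n]}=\mA_n$. A finitely generated projective module $M$ has a {\em support}, which is a simplicial complex. At each facet $J$ it has a {\em fibre}, which is a projective module over $\CA_{|J|}$.

\begin{itemize}
\item (Theorem \ref{lift}) {\em For $I\neq\mA_n$, a unit of $\mA_n/I$ lifts to a unit of $\mA_n$ iff its index in $\rK_0(I)$ is zero.}
\item (Theorem \ref{proj}) {\em The support, the fibres and an index classify the finitely generated projective modules. If the fibres of $M$ are free, of ranks $r_J$, then $M\simeq\bigoplus_JQ_J^{r_J}$. Every fibre of rank at least two is free.}
\end{itemize}
In rank one, this reduces the classification to that of the projective left ideals of the algebras $\CA_m$, which we do not attempt. We prove nothing about the Jacobian Conjecture, the original motivation for $\mA_n$.

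{\em Question. Which indices of automorphisms occur in Theorem \ref{proj}.(2) when a fibre is not free?}

\section{The ideals of $\mA_n$ and simplicial complexes}

This section fixes the notation and proves three lemmas. The last of them provides the direct summands that make cancellation possible.

We use the following facts from \cite[Section 2]{B1}. The algebra $\mA_n$ is the tensor product of $n$ copies $\mA_1(i)$ of the $\Z$-graded algebra $\mA_1$. The algebra $\mA_1$ has the ideal $F=\bigoplus_{k,l\in\N}KE_{kl}$, where $E_{kl}(x^m)=\delta_{lm}x^k$, and
$$\mA_1/F=\CA_1=L[x^{\pm1};\sigma],\qquad L=K[H,(H+m)^{-1}\,|\,m\in\Z],\qquad\sigma(H)=H-1.$$
The algebra $\CA_m=\CA_1^{\t m}$ is a Noetherian domain of finite global dimension. The elements $y_i=H_i^{-1}\der_i$ satisfy
\begin{equation}\label{yx}
y_ix_i=1,\qquad x_iy_i=1-E_{00}(i).
\end{equation}

For $J\subseteq[n]$, let $CJ$ be its complement. Let $\mA_J$, $\CA_J$ and $F_J$ be the tensor products of the corresponding factors over $j\in J$; all three are equal to $K$ if $J=\emptyset$. Let $\ga_J$ be the kernel of $\mA_J\ra\CA_J$. Put
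$$I_J=\mA_J\t F_{CJ},\qquad e_J=\prod_{i\in CJ}E_{00}(i),\qquad Q_J=\mA_ne_J,\qquad\ve_m(i)=\sum_{k<m}E_{kk}(i).$$
Then $I_J=\mA_ne_J\mA_n$ and $e_J\mA_ne_J\simeq\mA_J$.

{\bf Complexes}. A {\em complex} is a family $\D$ of subsets of $[n]$ that is closed under taking subsets. The empty family is allowed. The members of $\D$ are its {\em faces}, and the maximal ones are its {\em facets}. By \cite[Theorem 3.1]{B1}, the map
$$\D\mapsto I_\D=\sum_{J\in\D}I_J$$
is a bijection from the complexes to the ideals of $\mA_n$. The complex of proper subsets of $J$ is denoted by $\der J$. Thus $I_{\der J}=\ga_J\t F_{CJ}$ and $I_{\der[n]}=\ga_n$.

For an ideal $I$, let $\CP(I)$ be the category of finitely generated projective $\mA_n$-modules $X$ with $IX=X$. We say that $I$ {\em has local units} if it is a directed union of corners $p\mA_np$, with idempotents $p\in I$.

\begin{lemma}\label{basic}
\begin{enumerate}
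\item $I_\D\cap I_\G=I_{\D\cap\G}$. If $J$ is a facet of $\D$, then
$$I_\D/I_{\D\setminus\{J\}}\simeq I_J/I_{\der J}\simeq\CA_J\t F_{CJ}.$$
For $J\neq[n]$, this ring is $M_\infty(\CA_J)$.
\item Every ideal of $\mA_n$ has local units.
\item The objects of $\CP(I_\D)$ are the direct summands of finite sums of modules $Q_J$, $J\in\D$.
\item If $J'\subsetneq J$, then $Q_J\oplus Q_{J'}\simeq Q_J$.
\end{enumerate}
\end{lemma}

{\it Proof}. 1. Choose a vector space complement $V$ to $F$ in $\mA_1$. Then $I_\D=\bigoplus_{J\in\D}V^{\t J}\t F_{CJ}$, and the claims follow.

2. The idempotents $\prod_{i\in CJ}\ve_m(i)$, $J\in\D$, commute. Their join $p_m$ lies in $I_\D$, and $I_\D=\bigcup_mp_m\mA_np_m$.

3. If $X\in\CP(I_\D)$, then $X=\sum_{J\in\D}\mA_ne_JX$. So $X$ is a projective quotient of such a sum. The converse is clear.

4. By (\ref{yx}), $Q_J\simeq Q_J\oplus Q_{J\setminus j}$ for $j\in J$. Now iterate. $\Box$

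Let $\sr$ denote the Bass stable rank.

\begin{lemma}\label{stafford}
\begin{enumerate}
\item $\sr(\CA_J)\leq2$.
\item For nonzero $a_1,a_2\in\CA_J$, there are $b_i,c_i\in\CA_J$ with $b_1a_1c_1+b_2a_2c_2=1$.
\item $\sr(\mA_J)<\infty$.
\end{enumerate}
\end{lemma}

{\it Proof}. Stafford \cite[Theorem 3.1]{St} proved that, for $a,b,c\in A_m$ and $0\neq d\in A_m$, there are $f,g\in A_m$ with
$$aA_m+bA_m+cA_m=(a+cfd)A_m+(b+cgd)A_m.$$
For statement 1, clear the denominators of a unimodular row over $\CA_J$ on the left and take $d=1$. For statement 2, take $a=b=0$, $c=1$ and $0\neq d\in A_m\cap a_1\CA_J\cap a_2\CA_J$.

By Vaserstein \cite{V}, the stable rank is left-right symmetric, $\sr(M_d(R))\leq\sr(R)$, and $\sr(R)\leq\max\{\sr(I),\sr(R/I)+1\}$ for an ideal $I$ of $R$. Statement 3 follows, because Lemma \ref{basic}.(1) gives a finite filtration of $\mA_J$ with factors $\CA_J$ and $M_\infty(\CA_{J'})$. $\Box$

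\begin{lemma}\label{split}
Let $J\subseteq[n]$.
\begin{enumerate}
\item If $a\in\mA_J\setminus\ga_J$, $j\in J$ and $m\geq1$, then $bac=\ve_m(j)$ for some $b,c\in\mA_J$.
\item If $a_1,\ldots,a_{|J|+2}\in\mA_J\setminus\ga_J$, then $\sum_sb_sa_sc_s=1$ for some $b_s,c_s\in\mA_J$.
\end{enumerate}
\end{lemma}

{\it Proof}. We use induction on $|J|$. The case $J=\emptyset$ is trivial.

1. Put $J'=J\setminus j$. Regard $a$ as an infinite matrix $(a_{kl})$ over $\mA_{J'}$, where $E_{0k}(j)aE_{l0}(j)=a_{kl}E_{00}(j)$. Since $\mA_1$ is graded, $a_{kl}=0$ when $|k-l|$ is large. Infinitely many entries lie outside $\ga_{J'}$. Otherwise the image of $a$ in $\CA_{J'}\t\mA_1$ would lie in $\CA_{J'}\t F$, and so $a\in\ga_J$.

We can therefore choose positions $(k_{rs},l_{rs})$, for $0\leq r<m$ and $1\leq s\leq|J'|+2$, whose entries lie outside $\ga_{J'}$. We take them so far apart that $a_{k_{rs}l_{r's'}}=0$ for $(r,s)\neq(r',s')$. Statement 2 for $J'$ gives $\sum_sb_{rs}a_{k_{rs}l_{rs}}c_{rs}=1$ for each $r$. The elements
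$$b=\sum_{r,s}b_{rs}E_{r,k_{rs}}(j),\qquad c=\sum_{r,s}c_{rs}E_{l_{rs},r}(j)$$
satisfy $bac=\ve_m(j)$.

2. By Lemma \ref{stafford}.(2), we can write $1=b_1a_1c_1+b_2a_2c_2+\sum_{j\in J}z_j$ with $z_j\in\mA_{J\setminus j}\t F(j)$. For large $m$, $z_j=z_j\ve_m(j)$. By statement 1, each $z_j$ has the form $ba_sc$, where we use a different $s\geq3$ for each $j$. $\Box$

\section{The K-theory of the ideals of $\mA_n$}

In this section we compute $\mK(I)$ for all ideals $I$. The key point is that $\mK(F)\ra\mK(\mA_1)$ is null-homotopic.

We work with non-connective K-theory and use the following standard results.

\begin{itemize}
\item[(K1)] If $I$ is an ideal with local units in an algebra $R$, then $\mK(I)$ is the direct limit of the spectra $\mK(pRp)$. For two such ideals $I'\subseteq I$, the sequence $\mK(I')\ra\mK(I)\ra\mK(I/I')$ is a fibre sequence \cite{SW}. In particular, $\mK(I)$ is the K-theory of $\CP(I)$ when $R=\mA_n$.
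\item[(K2)] K-theory is a lax symmetric monoidal functor \cite{BGT}. So the spectra above are $\bk$-modules, and the products $\mK(R)\t_\bk\mK(R')\ra\mK(R\t R')$ are natural and compatible with (K1).
\item[(K3)] Let $B$ be a Noetherian ring of finite global dimension. Then $B$ has no negative K-groups, $\rK_*(B[t])=\rK_*(B)$, and Quillen's localization and d\'evissage theorems apply \cite{Q}. For an automorphism $\sigma$ of $B$, localizing $B[x;\sigma]$ at $x$ gives an exact sequence \cite{G}
$$\rK_i(B)\xrightarrow{1-\sigma}\rK_i(B)\ra\rK_i(B[x^{\pm1};\sigma])\xrightarrow{\delta}\rK_{i-1}(B)\xrightarrow{1-\sigma}\rK_{i-1}(B),$$
in which $\delta[x]=\pm1$.
\end{itemize}

\begin{proposition}\label{kunneth}
\begin{enumerate}
\item For $R=\CA_m$,
$$\rK_i(R\t\CA_1)=\rK_i(R)\oplus\rK_{i-1}(R)[H]\oplus\rK_{i-1}(R)[x].$$
Hence $\rK_0(\CA_J)=\Z$. The group $\rK_1(\CA_J)\simeq K^*\times\Z^J\times\Z^J$ consists of the classes of the units $\lambda H^\alpha x^\beta$.
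\item $\mK(\mA_1)\simeq\bk\oplus\Sigma\bk$, with generators $1$ and $[H]$. The product $\mK(\mA_1)^{\t m}\ra\mK(\mA_m)$ is an equivalence, the tensor power being taken over $\bk$.
\end{enumerate}
\end{proposition}

{\it Proof}. 1. Localize $R[H]$ at the pairwise comaximal central elements $H+l$, $l\in\Z$. By d\'evissage, the boundary map has target $\bigoplus_l\rK_{i-1}(R)$. It sends $a\cdot[H+l]$ to $\pm a$ in the $l$'th summand. Therefore
$$\rK_i(R\t L)=\rK_i(R)\oplus\bigoplus_{l\in\Z}\rK_{i-1}(R)[H+l].$$
The automorphism $\sigma$ fixes the first summand and shifts the others. So $1-\sigma$ has kernel $\rK_i(R)$ and cokernel $\rK_i(R)\oplus\rK_{i-1}(R)[H]$. Now apply (K3) to $B=R\t L$. The boundary $\delta$ sends $a\cdot[x]$ to $\pm a$.

2. Let $\mu_R:\mK(R)\oplus\Sigma\mK(R)\ra\mK(R\t\mA_1)$ be multiplication by $1$ and $[H]$. First let $R=\CA_m$, and consider the fibre sequence
$$\mK(R)=\mK(R\t F)\ra\mK(R\t\mA_1)\ra\mK(R\t\CA_1).$$
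Its boundary map kills the first two summands in statement 1, because $1$ and $H$ are units of $\mA_1$. By (\ref{yx}), it sends $a\cdot[x]$ to $\pm a$. Hence $\mu_R$ is an equivalence.

By Morita invariance, the same holds for $R=\CA_J\t F_{CJ}$. By (K1), Lemma \ref{basic}.(1) and the five lemma, it holds for $R=\mA_m$. Statement 2 follows by induction on $m$. $\Box$

For $S\in\D$, let $\D_{\supseteq S}$ and $\D_{\supsetneq S}$ be the posets of faces containing $S$ and strictly containing $S$. The second is the poset of non-empty faces of the link $\lk_\D S$, and the first is the cone over it. Thus $X_S(\D)=|\D_{\supseteq S}|/|\D_{\supsetneq S}|$, where the quotient by the empty set adds a base point.

\begin{theorem}\label{hochster}
There are equivalences of $\bk$-modules
$$\mK(I_\D)\simeq\bigoplus_{S\in\D}\mK(\mA_S)\wedge X_S(\D)\simeq\bigoplus_{T\subseteq S\in\D}\Sigma^{|T|}\,\bk\wedge X_S(\D).$$
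An inclusion $\G\subseteq\D$ acts on each summand by the natural map $X_S(\G)\ra X_S(\D)$.
\end{theorem}

{\it Proof}. Let $J$ be a facet of $\D$. By Lemma \ref{basic}.(1), the inclusions $I_{\der J}\subseteq I_J$ and $I_{\D\setminus\{J\}}\subseteq I_\D$ have the same quotient. By (K1), their K-theory spectra form a homotopy pushout square. Induction on the number of faces gives
\begin{equation}\label{colim}
\mK(I_\D)\simeq{\rm hocolim}_{J\in\D}\,\mK(I_J).
\end{equation}

The cube of inclusions $J\mapsto I_J$ is the $n$'th tensor power of the inclusion $F\subseteq\mA_1$. By (K2) and Proposition \ref{kunneth}.(2), the cube $J\mapsto\mK(I_J)$ is the $n$'th tensor power of the arrow $\bk=\mK(F)\ra\mK(\mA_1)$.

A map of $\bk$-modules out of $\bk$ is determined up to homotopy by the image of $1$. Here that image is $[P_1]\in\rK_0(\mA_1)$, which is zero by Lemma \ref{basic}.(4). So the arrow is the direct sum of the arrows $\bk\ra0$ and $0\ra\mK(\mA_1)$. Consequently, the cube is a direct sum of cubes $C_S$, $S\subseteq[n]$, where $C_S$ has the value $\mK(\mA_S)$ at $S$ and zero elsewhere.

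If $S\notin\D$, then $C_S$ contributes nothing to (\ref{colim}). Let $S\in\D$. For an upward closed subset ${\cal U}\subseteq\D$, let $C^{\cal U}$ be the constant diagram $\mK(\mA_S)$ on ${\cal U}$, extended by zero. This extension is a left Kan extension, so the homotopy colimit of $C^{\cal U}$ is $\mK(\mA_S)\wedge|{\cal U}|_+$. The diagram $C_S$ is the cofibre of $C^{\D_{\supsetneq S}}\ra C^{\D_{\supseteq S}}$. Its homotopy colimit is therefore $\mK(\mA_S)\wedge X_S(\D)$, naturally in $\D$. Finally, $\mK(\mA_S)\simeq\bigoplus_{T\subseteq S}\Sigma^{|T|}\bk$ by Proposition \ref{kunneth}.(2). $\Box$

\begin{corollary}\label{low}
\begin{enumerate}
\item $\rK_0(I_\D)$ is free abelian on the classes $[Q_J]$, where $J$ runs through the facets of $\D$.
\item $\displaystyle\rK_1(I_\D)\simeq\bigoplus_{S\ {\rm a\ facet}}(K^*\oplus\Z^S)\oplus\bigoplus_{S\in\D\ {\rm not\ a\ facet}}\widetilde H_0(\lk_\D S;\Z)$.
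\item $\mK(\mA_n)\simeq\bigoplus_j(\Sigma^j\bk)^{\binom nj}$, and $\mK(\mA_n/I)\simeq\mK(\mA_n)\oplus\Sigma\mK(I)$ for $I\neq\mA_n$.
\item $\mK(\ga_n)\simeq\bigoplus_{j=0}^{n-1}(\Sigma^j\bk)^{d_j}$, where $d_j=(2^{j+1}-1)\binom n{j+1}$.
\end{enumerate}
\end{corollary}

{\it Proof}. 1, 2. If $S$ is not a facet, then $X_S(\D)$ is connected. In that case $\pi_0(\bk\wedge X_S(\D))=0$ and $\pi_1(\bk\wedge X_S(\D))=\widetilde H_0(\lk_\D S;\Z)$.

3. For the full simplex, only the summand $S=[n]$ is nonzero. This summand is absent for every other complex. So $\mK(I)\ra\mK(\mA_n)$ is null-homotopic.

4. The space $X_S(\der[n])$ is a sphere of dimension $n-|S|-1$, and
$$\sum_{S\neq[n]}(1+t)^{|S|}t^{n-|S|-1}=\frac{(1+2t)^n-(1+t)^n}{t}=\sum_jd_jt^j.\quad\Box$$

\section{The index and the projective $\mA_n$-modules}

In this section we prove the lifting theorem and apply it to projective modules. All projective modules here are finitely generated.

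{\bf The support and the fibres}. Let $M$ be a projective module. Its {\em support} $\D(M)$ is the complex of its trace ideal, that is, of the smallest ideal $I$ with $IM=M$. For a complex $\D$, let $\D^\circ$ be the subcomplex of faces that are not facets.

If $\D=\D(M)$, we call $\ov M=M/I_{\D^\circ}M$ the {\em top} of $M$. By Lemma \ref{basic}.(1), the ring $I_\D/I_{\D^\circ}$ is the direct sum of the rings $\CA_J\t F_{CJ}$ over the facets $J$. By Morita equivalence, to give $\ov M$ is the same as to give the projective $\CA_J$-modules $e_J\ov M$. These are the {\em fibres} of $M$. They are nonzero, by the minimality of the trace ideal.

\begin{lemma}\label{summand}
If $J'\in\D(M)^\circ$, then $Q_{J'}^m$ is a direct summand of $M$ for all $m$.
\end{lemma}

{\it Proof}. Choose $J\in\D(M)$ with $J'\subsetneq J$, and choose $j\in J\setminus J'$. Since $e_J$ lies in the trace ideal, $e_J=\sum_i\phi_i(u_i)$ with $u_i\in e_JM$ and $\phi_i:M\ra Q_J$. The terms lie in $e_J\mA_ne_J=\mA_Je_J$. One of them is $\phi(u)=ae_J$ with $a\notin\ga_J$.

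By Lemma \ref{split}.(1), $bac=\ve_m(j)$ for some $b,c\in\mA_J$. Put $p=\ve_m(j)e_J$. The composition of the maps
$$\mA_np\ra M,\ \ r\mapsto rbu,\qquad M\ra\mA_np,\ \ v\mapsto\phi(v)cp,$$
is the identity. Since $\mA_np\simeq Q_{J\setminus j}^m$ has the summand $Q_{J'}^m$, the lemma follows. $\Box$

{\bf The index}. Let $I$ be an ideal, let $M$ and $N$ be projective modules, and let $\ov f:M/IM\ra N/IN$ be an isomorphism. Lift $\ov f$ to a map $f:M\ra N$. Since $N=fM+IN$ and $I$ has local units, $f$ extends to a surjection $M\oplus X\ra N$ with $X\in\CP(I)$. The surjection splits, and its kernel $Y$ lies in $\CP(I)$. So $\ov f$ is induced by an isomorphism $M\oplus X\ra N\oplus Y$. Put
$$\ind(\ov f)=[X]-[Y]\in\rK_0(I).$$
Up to sign, this is the class of $(M,\ov f,N)$ in the relative group $\rK_0(\mA_n,I)=\rK_0(I)$; see \cite[Chapter II]{W}. So it is well defined and additive under composition. For $M=N=\mA_n$, it is, up to sign, the boundary map $\rK_1(\mA_n/I)\ra\rK_0(I)$.

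\begin{theorem}\label{lift}
Let $I=I_\G$ with $\G\subseteq\D(N)^\circ$. An isomorphism $\ov f:M/IM\ra N/IN$ lifts to an isomorphism $M\ra N$ iff $\ind(\ov f)=0$. In particular, for every ideal $I\neq\mA_n$, a unit of $\mA_n/I$ lifts to a unit of $\mA_n$ iff its index is zero.
\end{theorem}

{\it Proof}. Necessity is clear. Suppose that $\ind(\ov f)=0$. Then $X$ and $Y$ become isomorphic after a module from $\CP(I)$ is added to both. By Lemma \ref{basic}.(3), $\ov f$ is induced by an isomorphism $M\oplus Z_0\ra N\oplus Z_0$, where $Z_0$ is a finite sum of modules $Q_J$, $J\in\G$. We cancel these one at a time. It suffices to treat an isomorphism
$$g:M\oplus Z\ra N\oplus Z,\qquad Z=Q_J,\quad J\in\G.$$
We follow the cancellation argument of Bass and Warfield \cite{Wa}, keeping track of the reduction modulo $I$.

The ring $B=\End(Z)$ has finite stable rank $s$, by Lemma \ref{stafford}.(3). By Lemma \ref{summand}, $N=Z^s\oplus N'$. Write the elements of the target of $g$ as $(z_0,z_1,\ldots,z_s,v)\in Z\oplus Z^s\oplus N'$. The split monomorphism $g|_Z$ has components $b_0,\ldots,b_s\in B$ and $\nu:Z\ra N'$. A left inverse has components $c_0,\ldots,c_s$ and $\nu'$. Put $b=c_0b_0+\nu'\nu$. Then $\sum_{i\geq1}c_ib_i+b=1$. So there are $t_i\in B$ such that the elements $b_i+t_ib$, $1\leq i\leq s$, generate $B$ as a left ideal.

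Compose $g$ with three automorphisms of its target. The first adds $t_i(c_0z_0+\nu'v)$ to $z_i$ for $i\geq1$; it replaces $b_i$ by $b_i+t_ib$. The second adds a combination of $z_1,\ldots,z_s$ to $z_0$, chosen to make $b_0=1$. The third subtracts multiples of $z_0$ from the other coordinates, so that the other components of $g|_Z$ vanish.

Each of these automorphisms differs from the identity by a map that factors through a power of $Z$. Since $IZ=Z$, each is the identity modulo $I$. The new $g$ is the identity on $Z$. It therefore induces an isomorphism $M\ra N$ that lifts $\ov f$. $\Box$

\begin{theorem}\label{proj}
Let $\D$ be a complex, and let $J$ run through its facets.
\begin{enumerate}
\item Every family $(L_J)$ of nonzero projective $\CA_J$-modules is the family of fibres of a projective module $M$ with support $\D$.
\item Fix such an $M$. The index gives a bijection from the isomorphism classes of projective modules with support $\D$ and fibres $(L_J)$ onto the group
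$$\rK_0(I_{\D^\circ})/\ind(\Aut(\ov M)).$$
\item If $L_J\simeq\CA_J^{r_J}$ for all $J$, then $M\simeq\bigoplus_JQ_J^{r_J}$.
\item A fibre of rank at least two is free.
\end{enumerate}
\end{theorem}

{\it Proof}. Put $I=I_{\D^\circ}$.

4. Projective $\CA_J$-modules are stably free, by Proposition \ref{kunneth}.(1). A stably free module of rank at least $\sr(\CA_J)$ is free. Now use Lemma \ref{stafford}.(1).

1. Since the $L_J$ are stably free, there are finite sums $N_1$ and $N_2$ of the modules $Q_J$ and a surjection $N_1/IN_1\ra N_2/IN_2$ whose kernel has the fibres $L_J$. Lift it to a map $N_1\ra N_2$, and extend that to a surjection $N_1\oplus X\ra N_2$ with $X\in\CP(I)$. Its kernel is the required module.

2. To a module $N$ assign the class of $\ind(\ov f)$, where $\ov f:\ov M\ra\ov N$ is any isomorphism. By additivity, this is well defined. If $N$ and $N'$ have the same class, then some isomorphism $\ov N\ra\ov{N'}$ has index zero. So $N\simeq N'$ by Theorem \ref{lift}.

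By Corollary \ref{low}.(1), every element of $\rK_0(I)$ has the form $[X]-[Y]$, where $X$ and $Y$ are sums of modules $Q_{J'}$, $J'\in\D^\circ$. Splitting off such a summand changes neither the support nor the top. So repeated use of Lemma \ref{summand} gives $M\simeq M'\oplus Y$. The module $N=M'\oplus X$ has the class of $[X]-[Y]$.

3. Put $N=\bigoplus_JQ_J^{r_J}$. For $J'\in\D^\circ$, Lemma \ref{basic}.(4) gives an isomorphism $N\oplus Q_{J'}\ra N$. It induces an automorphism of $\ov N$ of index $[Q_{J'}]$. So the group in statement 2, formed for $N$, is trivial. $\Box$

\section{The groups $(1+I)^*$ and $\mA_n^*$}

In this section we identify the commutant, the abelianization and the homology of $(1+I)^*$, and then of $\mA_n^*$. Here $I=I_\D$ is an ideal distinct from $\mA_n$.

{\bf Transvections}. For $J\neq[n]$, the group $(1+I_J)^*$ is $\GL_\infty(\mA_J)$, with rows and columns indexed by $\N^{CJ}$. By Whitehead's lemma, its commutant $E_J$ is perfect and is generated by the {\em transvections}
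$$1+aE_{\alpha\beta},\qquad a\in\mA_J,\quad\alpha\neq\beta\in\N^{CJ}.$$
Note that $E_{J'}\subseteq E_J$ for $J'\subseteq J$. Let $E(I)$ be the subgroup generated by the $E_J$, $J\in\D$. It is perfect and is normal in $\mA_n^*$.

Let $\GL_\infty(I)$ be the group of units of $1+M_\infty(I)$. By (K1), its abelianization is $\rK_1(I)$ and $B\GL_\infty(I)^+=\Omega_0^\infty\mK(I)$. The inclusion $(1+I)^*\subseteq\GL_\infty(I)$ gives a homomorphism
$$\Det:(1+I)^*\ra\rK_1(I).$$

\begin{theorem}\label{k1}
The map $\Det$ is surjective and its kernel is $E(I)$. Hence $E(I)$ is the commutant of $(1+I)^*$.
\end{theorem}

{\it Proof}. We use induction on the number of faces, the case $I=0$ being trivial. Let $J$ be a facet and put $I'=I_{\D\setminus\{J\}}$. Then $(1+I/I')^*=\GL_\infty(\CA_J)$, and there is an exact sequence
$$\rK_2(\CA_J)\xrightarrow{\delta}\rK_1(I')\ra\rK_1(I)\ra\rK_1(\CA_J)\ra\rK_0(I').$$

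{\em Surjectivity}. Let $\kappa\in\rK_1(I)$. Represent its image in $\rK_1(\CA_J)$ by $\ov u\in(1+I/I')^*$. By exactness, $\ov u$ is a unit of $\mA_n/I'$ of index zero. By Theorem \ref{lift}, it lifts to a unit $u$, and $u\in(1+I)^*$. The class $\kappa-\Det(u)$ comes from $\rK_1(I')$, so it lies in the image of $\Det$ by induction.

{\em The kernel}. The perfect group $E(I)$ lies in the kernel. Conversely, let $\Det(u)=0$. The image of $u$ in $\GL_\infty(\CA_J)$ is a product of elementary matrices, and these lift to $E_J$. So we may assume that $u\in(1+I')^*$. The class of $u$ in $\rK_1(I')$ is then $\delta(w)$ for some $w\in\rK_2(\CA_J)$.

By naturality, $\delta(w)$ is the image of the boundary $w'\in\rK_1(I_{\der J})$ of $w$ for the extension $I_{\der J}\subseteq I_J$. Since $I_{\der J}=M_\infty(\ga_J)$, the class $w'$ is represented by some $v\in\GL_\infty(\ga_J)=(1+I_{\der J})^*$. As $w'$ vanishes in $\rK_1(I_J)=\rK_1(\mA_J)$, we have $v\in E_J$. The unit $uv^{-1}\in(1+I')^*$ has trivial class in $\rK_1(I')$. By induction, it lies in $E(I')$. $\Box$

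{\bf Homology}. For a subgroup $\La\subseteq\rK_1(I)$, let $U_\La(I)$ and $\GL_\La(I)$ be its preimages in $(1+I)^*$ and $\GL_\infty(I)$. Homology is taken with integer coefficients. The next lemma records two standard conjugation arguments.

\begin{lemma}\label{conj}
\begin{enumerate}
\item The group $\GL_\infty(\mA_n)$ normalizes $\GL_\La(I)$ and acts trivially on its homology.
\item Let $B$ be a ring and let $X\subseteq X'$ be countably infinite sets. Let $G\subseteq G'$ be the preimages of a fixed subgroup of $\rK_1(B)$ in the groups $\GL_\infty(B)$ indexed by $X$ and by $X'$. Then $H_*(G)\ra H_*(G')$ is an isomorphism.
\end{enumerate}
\end{lemma}

{\it Proof}. 1. Fix $g\in\GL_\infty(\mA_n)$ and a finite subset of $\GL_\La(I)$. Choose $m$ and an idempotent $p\in I$ such that $g\in\GL_m(\mA_n)$ and the subset lies in $1+M_m(p\mA_np)$. Identify $p$ with the scalar matrix $p\cdot1_m$. The matrix
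$$h(g)=\begin{pmatrix}1-gpg^{-1}&gp\\pg^{-1}&1-p\end{pmatrix}\in1+M_{2m}(I)$$
is an involution. For $u\in1+M_m(p\mA_np)$, it conjugates ${\rm diag}(1,u)$ to ${\rm diag}(gug^{-1},1)$. So, on the given subset, conjugation by $g$ agrees with conjugation by $h=h(g)h(1)$. It also agrees with conjugation by ${\rm diag}(h,h^{-1})\in\GL_\La(I)$. A cycle involves finitely many group elements, and inner automorphisms act trivially on homology.

2. A finite subset of $G'$ involves finitely many indices. Exchange those outside $X$ with unused indices in $X$, by a product of the elementary matrices $\bigl(\begin{smallmatrix}0&1\\-1&0\end{smallmatrix}\bigr)$. This conjugates the subset into $G$ and fixes those of its elements that already lie in $G$. Applied to a cycle, it proves surjectivity. Applied to a cycle of $G$ together with a chain bounding it in $G'$, it proves injectivity. $\Box$

\begin{theorem}\label{main}
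For every ideal $I\neq\mA_n$ and every subgroup $\La\subseteq\rK_1(I)$, the inclusion $U_\La(I)\subseteq\GL_\La(I)$ induces an isomorphism on homology. Consequently,
$$B((1+I)^*)^+\simeq\Omega_0^\infty\mK(I),$$
where the plus construction is taken with respect to $E(I)$.
\end{theorem}

{\it Proof}. Again we use induction on the number of faces, with $J$ and $I'$ as in the proof of Theorem \ref{k1}. Let $\La'$ be the preimage of $\La$ in $\rK_1(I')$, and let $\ov\La$ be its image in $\rK_1(\CA_J)$. Reduction modulo $I'$ gives a morphism of group extensions
$$\begin{array}{ccccccccc}
1&\ra&U_{\La'}(I')&\ra&U_\La(I)&\ra&G&\ra&1\\
&&\downarrow&&\downarrow&&\downarrow\\
1&\ra&\GL_{\La'}(I')&\ra&\GL_\La(I)&\ra&G'&\ra&1.
\end{array}$$
Here $G$ and $G'$ lie in the groups $\GL_\infty(\CA_J)$ indexed by $\N^{CJ}$ and by $\N^{CJ}\times\N$. Both contain all elementary matrices, because these lift to transvections. Both have the image $\ov\La$ in $\rK_1(\CA_J)$, because $\Det$ is surjective. So both are full preimages of $\ov\La$. By Lemma \ref{conj}.(2), the right vertical arrow is a homology isomorphism.

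The left vertical arrow is a homology isomorphism by induction, and it is equivariant. By Lemma \ref{conj}.(1), $G'$ acts trivially on the homology of its kernel. Hence so does $G$. By the universal coefficient theorem, the two Hochschild--Serre spectral sequences are isomorphic from the second page on. This proves the first claim.

By Theorem \ref{k1}, the map $B((1+I)^*)\ra B\GL_\infty(I)^+$ is surjective on fundamental groups, with kernel $E(I)$. The case $\La=0$ shows that it is a homology isomorphism on the covering spaces belonging to $\rK_1(I)$. So the map is acyclic, which is the second claim. $\Box$

\begin{corollary}\label{schur}
$H_2(E(I))\simeq\rK_2(I)$. If $\D$ is a connected complex with at least one vertex, then $H_1(\D;\Z)$ is a direct summand of $H_2(E(I_\D))$. Every finitely generated abelian group occurs as such a summand.
\end{corollary}

{\it Proof}. The space $BE(I)^+$ is the universal cover of $\Omega_0^\infty\mK(I)$, so the first claim follows from the Hurewicz theorem. The summand $T=S=\emptyset$ of Theorem \ref{hochster} contributes $\pi_2(\bk\wedge\Sigma|\D|)=H_1(\D;\Z)$. Every finitely generated abelian group is $H_1$ of a finite connected complex. $\Box$

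{\bf The group $\mA_n^*$}. The group $\CH_n$ of \cite[Section 4]{B1} is an abelian subgroup of $\mA_n^*$. Reduction modulo $\ga_n$ maps it isomorphically onto the group generated by the elements $H_i+m$, $m\in\Z$. Put $W=K^*\times\CH_n$.

Since $\CA_n$ is a $\Z^n$-graded domain, its units are the elements $wx^\beta$ with $w\in W$ and $\beta\in\Z^n$. By (\ref{yx}), such a unit has index $\pm\sum_i\beta_i[Q_{C\{i\}}]$. By Corollary \ref{low}.(1), this vanishes only for $\beta=0$. Hence
$$\mA_n^*=W\ltimes(1+\ga_n)^*,$$
which is \cite[Theorem 4.4]{B1}. (The monomials $x^\beta$ are missing from the list of units of $\CA_n$ in \cite{B1}. The index shows that the conclusion is unaffected.)

\begin{theorem}\label{units}
\begin{enumerate}
\item $B(\mA_n^*)^+\simeq BW\times\prod_{j=0}^{n-1}(\Omega_0^\infty\Sigma^j\bk)^{d_j}$, where the plus construction is taken with respect to $E(\ga_n)$.
\item $[\mA_n^*,\mA_n^*]=E(\ga_n)$ and $\mA_n^*/E(\ga_n)\simeq(K^*)^{n+1}\times\CH_n\times\Z^{3\binom n2}$.
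\item $H_2(E(\ga_n))\simeq\rK_2(K)^n\oplus(K^*)^{3\binom n2}\oplus\Z^{7\binom n3}$.
\end{enumerate}
\end{theorem}

{\it Proof}. Let $w:\mA_n^*\ra W$ be the retraction, and put
$$R=\{(a,b)\in\mA_n\times\mA_n\,|\,a-b\in\ga_n\}.$$
The ideal $\ga_n\times0$ of $R$ has quotient $\mA_n$, and the diagonal splits the quotient map. So $\mK(R)\simeq\mK(\ga_n)\oplus\mK(\mA_n)$ by (K1). The homomorphism $\mA_n^*\ra R^*$, $g\mapsto(g,w(g))$, therefore gives a map $B(\mA_n^*)\ra\Omega_0^\infty\mK(\ga_n)$. It extends the natural map on $B((1+\ga_n)^*)$.

Together with $Bw$, we obtain a map
$$B(\mA_n^*)\ra BW\times\Omega_0^\infty\mK(\ga_n)$$
of fibrations over $BW$. It is acyclic on the fibres by Theorem \ref{main}, so it is acyclic. Statement 1 now follows from Corollary \ref{low}.(4). Statements 2 and 3 follow by computing $\pi_1$ and $\pi_2$, since $d_0=n$, $d_1=3\binom n2$ and $d_2=7\binom n3$. $\Box$

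{\bf The determinant}. Let $\G$ be the complex of subsets of size at most $n-2$. Then $\ga_n/I_\G=\bigoplus_iM_\infty(\CA_{C\{i\}})$. So a unit $u\in(1+\ga_n)^*$ has a class in each of the $n$ groups $\rK_1(\CA_{C\{i\}})$. By Proposition \ref{kunneth}.(1), we can write it uniquely as
$${\det}_i(u)=\lambda_i\prod_{j\neq i}H_j^{\alpha_{ij}}x_j^{\beta_{ij}},\qquad\lambda_i\in K^*,\quad\alpha_{ij},\beta_{ij}\in\Z.$$
For $i\neq j$, consider the element introduced in \cite{B3}:
$$\theta_{ij}=\bigl(1+(y_i-1)E_{00}(j)\bigr)\bigl(1+(x_j-1)E_{00}(i)\bigr).$$
It shifts the monomials $\ldots,x_i^2,x_i,1,x_j,x_j^2,\ldots$ one step along this list and fixes the other monomials in $x_i$ and $x_j$. So it is a unit, with inverse $\theta_{ji}$. We have $\det_i(\theta_{ij})=x_j$ and $\det_j(\theta_{ij})=x_i^{-1}$, and the other components are trivial.

\begin{theorem}\label{det}
\begin{enumerate}
\item The kernel of $\det=(\det_1,\ldots,\det_n)$ on $(1+\ga_n)^*$ is $E(\ga_n)$. Its image is defined by the equations $\beta_{ij}+\beta_{ji}=0$.
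\item The group $\mA_n^*$ is generated by $K^*$, $\CH_n$ and the following elements:
\begin{enumerate}
\item $1+aE_{kl}(i)$, where $a\in\mA_{C\{i\}}$ and $k\neq l$;
\item $1+(u-1)E_{00}(i)$, where $u\in K^*$ or $u=H_j$ with $j\neq i$;
\item $\theta_{ij}$, where $i<j$.
\end{enumerate}
\end{enumerate}
\end{theorem}

{\it Proof}. 1. Consider the exact sequence
$$\rK_1(I_\G)\ra\rK_1(\ga_n)\ra\bigoplus_i\rK_1(\CA_{C\{i\}})\ra\rK_0(I_\G).$$
For $S\in\G$, the space $X_S(\G)$ has dimension $n-|S|-2$, while $X_S(\der[n])$ is a sphere of dimension $n-|S|-1$. The map between them is null-homotopic. By Theorem \ref{hochster}, the first arrow is zero.

The last arrow kills the classes of $\lambda_i$ and $H_j$, because they lift to the units in (b). By (\ref{yx}), it sends a tuple to $\pm\sum_{i<j}(\beta_{ij}+\beta_{ji})[Q_{C\{i,j\}}]$. Now apply Corollary \ref{low}.(1) and Theorem \ref{k1}.

2. The elements in (a) generate $E(\ga_n)$. The determinants of the elements in (b) and (c) generate the image of $\det$. $\Box$

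{\bf Automorphisms}. By \cite{B2}, $\Aut(\mA_n)=S_n\ltimes(\mathbb{T}^n\times\Xi_n)\ltimes{\rm Inn}(\mA_n)$. Here $S_n$ permutes the variables, $\mathbb{T}^n$ is the diagonal torus, and $\Xi_n\simeq\Z^n$ is given explicitly there. Therefore $\Aut(\mA_n)$ is generated, for every $n$, by $S_n$, $\mathbb{T}^n$, $\Xi_n$ and the conjugations by the units listed in Theorem \ref{det}.(2).

\end{document}
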